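\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Ham}{{\rm Ham}}
\newcommand{\Symp}{{\rm Symp}}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathcal A}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}

\begin{document}

\title[Nonextension of Finsler metrics on the torus]{A short proof of Han's nonextension theorem for Finsler metrics on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Han proved that a $\chi$-invariant Finsler metric on the Hamiltonian group of the standard torus has no bi-invariant extension to ${\rm Symp}_0(\mathbb T^{2n},\omega)$. We derive this theorem directly from the definitions, using one explicit shear flow and two applications of the commutator inequality. Neither displacement energy nor the uniqueness of Hamiltonian lifts is needed. The same flow shows that every non-Hamiltonian element of ${\rm Symp}_0(\mathbb T^{2n},\omega)$ is unbounded for such a metric, and reproves Han's result that this group carries no $C^1$-continuous bi-invariant metric.
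\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{The Hofer metric}
This note concerns the problem of extending a bi-invariant metric from the Hamiltonian group $\Ham(M,\omega)$ of a closed symplectic manifold to $\Symp_0(M,\omega)$, the identity component of its symplectomorphism group. We describe a bi-invariant metric $d$ on a group by its norm $\rho(f):=d(id,f)$. This function is finite, vanishes only at the identity, and satisfies
$$\rho(f^{-1})=\rho(f),\qquad \rho(fg)\leqslant\rho(f)+\rho(g),\qquad \rho(gfg^{-1})=\rho(f).$$
The commutator $[f,\psi]:=f\psi f^{-1}\psi^{-1}$ is the product of a conjugate of $\psi$ with $\psi^{-1}$. Therefore
\begin{equation}\label{comm}
\rho([f,\psi])\leqslant 2\rho(\psi).
\end{equation}
This inequality underlies the following notion, which Lalonde and Polterovich \cite{LP} introduced for the Hofer metric \cite{Ho,LM}.

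\begin{definition}
Let $\rho$ be a bi-invariant metric on $\Ham(M,\omega)$. A symplectomorphism $\psi$ is \emph{unbounded} for $\rho$ if the numbers $\rho([f,\psi])$, with $f\in\Ham(M,\omega)$, have no upper bound.
\end{definition}

Their bounded isometry conjecture predicts that all non-Hamiltonian elements of $\Symp_0(M,\omega)$ are unbounded for the Hofer metric. They proved it for products of surfaces of positive genus, including the standard torus, by means of the energy-capacity inequality on the universal cover. Further cases appear in \cite{LPe,Han2,Han3,Pe}. Han \cite{Han1} observed that, by \eqref{comm}, a single unbounded element of $\Symp_0(M,\omega)$ rules out a bi-invariant extension.

\subsection{General Finsler metrics}
Write $\A$ for the space of smooth functions on $M$ with mean zero. A smooth family $F_t\in\A$, $0\leqslant t\leqslant 1$, generates the isotopy starting at $id$ whose vector field $X_t$ satisfies $\iota_{X_t}\omega=dF_t$. Given a norm $\|\cdot\|$ on $\A$, put
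$$\rho(f):=\inf\int_0^1\|F_t\|\,dt \qquad (f\in\Ham(M,\omega)),$$
with the infimum over all families whose isotopy ends at $f$. We call $\rho$ a \emph{Finsler metric} if it defines a genuine metric, so that in particular $\rho(f)>0$ for $f\ne id$.

\begin{definition}[\cite{Han1}]
For $F\in\A$ let $\chi_F(c):={\rm vol}\{F<c\}/{\rm vol}(M)$. The norm $\|\cdot\|$, and the Finsler metric it induces, are \emph{$\chi$-invariant} if $\|F\|$ depends only on the function $\chi_F$.
\end{definition}

Let $\rho$ be such a metric and $\psi$ any symplectomorphism. Conjugating an isotopy by $\psi$ replaces $F_t$ by $F_t\circ\psi^{-1}$, which has the same norm. So for $f\in\Ham(M,\omega)$ we have
\begin{equation}\label{inv}
\rho(\psi f\psi^{-1})=\rho(f),\qquad\text{and hence}\qquad \rho([f,\psi])\leqslant 2\rho(f).
\end{equation}

From now on $\T^{2n}=\mathbb R^{2n}/\mathbb Z^{2n}$ and $\omega=\sum dx_i\wedge dy_i$. Our aim is a short proof of the main result of \cite{Han1}.

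\begin{theorem}[Han, Theorem 1.13 of \cite{Han1}]\label{main}
No $\chi$-invariant Finsler metric on $\Ham(\T^{2n},\omega)$ is the restriction of a bi-invariant metric on $\Symp_0(\T^{2n},\omega)$.
\end{theorem}

Two approaches to this statement are available in the literature. Han's proof lifts commutators with a half rotation through the coverings $(x,y)\mapsto(x,my)$. It rests on two supporting results. One is the uniqueness of the admissible lift of a Hamiltonian diffeomorphism, which he deduces from Floer theory (on the torus a flux argument would also do). The other is the theorem of Eliashberg and Polterovich \cite{ElP} that open sets have positive displacement energy for every bi-invariant metric. The second approach applies to invariant norms that are continuous in the $C^\infty$-topology. By Ostrover and Wagner \cite{OW} and Buhovsky and Ostrover \cite{BO}, in work partly simplified by Lempert \cite{Le}, the resulting Finsler metric is equivalent to Hofer's. One can then quote \cite{LP}.

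Our proof uses none of these results. It does keep Han's half rotation, his coverings and his rescaling of Hamiltonians, and the idea of estimating commutators on a covering space goes back to \cite{LP}. Hamiltonians depending on a single coordinate also occur in \cite{Han1,Han3}. The simplification comes from two observations.

First, we use a flow $f_s$ that the half rotation reverses and that the coverings merely slow down. Each $f_m$ then has the \emph{same} map $f_1$ among its lifts. The family of lifts that Han bounds from below by a displacement energy is thus replaced by one fixed map, for which nondegeneracy suffices. Second, we never determine which lift a given Hamiltonian produces. Two lifts differ by a translation, and a second commutator with the half rotation cancels it. This removes the need for admissible lifts.

\medskip
\noindent\textbf{Organization of the paper.}
Section \ref{proof} contains the whole proof of Theorem \ref{main}, followed by Han's generalizations of it. Section \ref{further} gives two further applications of the flow $f_s$.

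\section{Proof of Theorem \ref{main} and generalizations}\label{proof}

We first prove a growth estimate and then deduce the theorem. Let $e=(1,0,\dots,0)\in\mathbb R^n$, and define
$$f_s(x,y):=\bigl(x,\;y+s\sin(2\pi x_1)\,e\bigr),\qquad \phi(x,y):=\bigl(x+\tfrac12 e,\;y\bigr).$$
Then $f_s$ is the Hamiltonian flow of $\frac1{2\pi}\cos(2\pi x_1)$, and $f_s\neq id$ for $s\neq0$. The translation $\phi$ lies in $\Symp_0(\T^{2n},\omega)$. It changes the sign of $\sin(2\pi x_1)$, so $\phi f_s\phi^{-1}=f_{-s}$, and therefore
\begin{equation}\label{reverse}
[f_s,\phi]=f_{2s}.
\end{equation}

\begin{lemma}\label{growth}
If $\rho$ is a $\chi$-invariant Finsler metric on $\Ham(\T^{2n},\omega)$, then $m\,\rho(f_2)\leqslant 2\rho(f_m)$ for every integer $m\geqslant1$.
\end{lemma}

\begin{proof}
The covering $p(x,y):=(x,my)$ preserves Lebesgue measure, in the sense that ${\rm vol}(p^{-1}B)={\rm vol}(B)$ for Borel sets $B$. It also satisfies
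$$p^*\omega=m\omega,\qquad p\circ f_1=f_m\circ p.$$
Let $F_t\in\A$ generate any isotopy $h_t$ from $id$ to $f_m$, and put $G_t:=\frac1m F_t\circ p$. Then $G_t\in\A$, and $\|G_t\|=\frac1m\|F_t\|$ by $\chi$-invariance. If $X_t$ is the vector field of $h_t$ and $Y_t$ is its lift through $p$, then
$$m\,\iota_{Y_t}\omega=p^*(\iota_{X_t}\omega)=m\,dG_t .$$
So the isotopy generated by $G_t$ covers $h_t$, and its endpoint $g$ satisfies
$$p\circ g=f_m\circ p=p\circ f_1 .$$
The continuous map $z\mapsto g(z)-f_1(z)$ takes values in the finite group $\ker p$, so it is constant. That is, $g=\theta f_1$ for a translation $\theta$ in the $y$-variables. Since $\theta$ commutes with $f_1$ and with $\phi$, we get $[g,\phi]=[f_1,\phi]=f_2$. By \eqref{inv},
$$\rho(f_2)\leqslant 2\rho(g)\leqslant\frac2m\int_0^1\|F_t\|\,dt .$$
Taking the infimum over $F_t$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
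Suppose that $\rho$ has a bi-invariant extension, also written $\rho$. By Lemma \ref{growth}, \eqref{reverse} and \eqref{comm},
$$m\,\rho(f_2)\leqslant 2\rho(f_m)=2\rho([f_{m/2},\phi])\leqslant 4\rho(\phi)$$
for all $m\geqslant 1$. Hence $\rho(f_2)=0$, although $f_2\neq id$.
\end{proof}

\begin{rmk}
Han also treats metrics that need not be Finsler (Theorems 2.2 and 2.10 of \cite{Han1}). Let $(N,\sigma)$ be a closed symplectic manifold, possibly a point, and let $\rho$ be a bi-invariant metric on $\Ham(\T^{2n}\times N,\omega\oplus\sigma)$. For $f\in\Ham(\T^{2n},\omega)$, the admissible lift $\widetilde f$ is the endpoint of the lift, through $(x,y)\mapsto(x,2y)$, of a Hamiltonian isotopy from $id$ to $f$. His hypothesis is that $\rho(f\times id)\geqslant\lambda\rho(\widetilde f\times id)$ for all $f$ and a fixed $\lambda>1$. His conclusion is that $\rho$ has no bi-invariant extension to $\Symp_0(\T^{2n}\times N,\omega\oplus\sigma)$.

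This too follows at once. The isotopy $t\mapsto f_{2st}$ lifts to $t\mapsto f_{st}$, so $\widetilde{f_{2s}}=f_s$. By \eqref{reverse} and \eqref{comm}, an extension would satisfy
$$0<\lambda^k\rho(f_1\times id)\leqslant\rho(f_{2^k}\times id)\leqslant 2\rho(\phi\times id)$$
for all $k\geqslant 1$, which is impossible.
\end{rmk}

\section{Bi-invariant metrics on $\Symp_0(\T^{2n},\omega)$}\label{further}

The results of this section are not needed for Theorem \ref{main}. They rest on a version of \eqref{reverse} for other translations. For $v\in\mathbb R^{2n}$, let $\phi_v$ be the translation of $\T^{2n}$ by $v$.

\begin{lemma}\label{translation}
Suppose that the $x_1$-coordinate $\alpha$ of $v$ is not an integer. Then for every $s$ there is $k_s\in\Ham(\T^{2n},\omega)$ with $[k_s,\phi_v]=f_s$.
\end{lemma}

\begin{proof}
Put
$$k_s(x,y):=(x,\;y+u(x_1)e),\qquad u(x_1):=-\frac{s\cos(2\pi x_1+\pi\alpha)}{2\sin(\pi\alpha)} .$$
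This map is Hamiltonian because $u$ has a periodic primitive. The commutator $[k_s,\phi_v]$ adds $u(x_1)-u(x_1-\alpha)=s\sin(2\pi x_1)$ to $y_1$ and fixes the other coordinates.
\end{proof}

\subsection{Continuity}
A metric is called $C^1$-continuous if $C^1$-convergence implies convergence in the metric. Han proved the next theorem by conjugating small translations by shears and estimating a displacement energy. Lemma \ref{translation} makes that estimate unnecessary.

\begin{theorem}[Han, Theorem 3.6 of \cite{Han1}]
Every bi-invariant metric $\rho$ on $\Symp_0(\T^{2n},\omega)$ fails to be $C^1$-continuous.
\end{theorem}

\begin{proof}
Let $v=(\alpha,0,\dots,0)$ with $0<\alpha<1$. Lemma \ref{translation} and \eqref{comm} give $\rho(\phi_v)\geqslant\frac12\rho(f_1)>0$. On the other hand, $\phi_v\to id$ in the $C^\infty$-topology as $\alpha\to0$.
\end{proof}

\subsection{Unbounded symplectomorphisms}
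For the Hofer metric the following statement is due to Lalonde and Polterovich \cite{LP}. For $C^\infty$-continuous norms it also follows from their result together with \cite{BO}.

\begin{theorem}
Let $\rho$ be a $\chi$-invariant Finsler metric on $\Ham(\T^{2n},\omega)$. Then every non-Hamiltonian $\psi\in\Symp_0(\T^{2n},\omega)$ is unbounded for $\rho$. In particular, $\rho$ extends bi-invariantly to no subgroup of $\Symp_0(\T^{2n},\omega)$ that strictly contains $\Ham(\T^{2n},\omega)$.
\end{theorem}

\begin{proof}
Join $id$ to $\psi$ by a symplectic isotopy $\psi_t$ with vector field $X_t$. Let $c_t$ be the constant vector field for which $\iota_{X_t-c_t}\omega$ is exact, and put $v(t):=\int_0^tc_r\,dr$. The isotopy $\phi_{v(t)}^{-1}\psi_t$ is then Hamiltonian. Thus $\psi=\phi_vh$, where $v=v(1)$ and $h$ is Hamiltonian.

As $\psi$ is not Hamiltonian, some coordinate of $v$ is not an integer. By \eqref{inv}, conjugation by a symplectomorphism does not affect unboundedness. After permuting the pairs $(x_i,y_i)$, and applying $(x,y)\mapsto(y,-x)$ if necessary, we may therefore assume that this is the $x_1$-coordinate. With $k_m$ as in Lemma \ref{translation},
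$$[k_m,\psi]=[k_m,\phi_v]\cdot\phi_v[k_m,h]\phi_v^{-1}=f_m\cdot\phi_v[k_m,h]\phi_v^{-1}.$$
Now \eqref{comm}, \eqref{inv} and Lemma \ref{growth} give
$$\rho([k_m,\psi])\geqslant\rho(f_m)-2\rho(h)\geqslant\tfrac m2\,\rho(f_2)-2\rho(h),$$
which tends to infinity with $m$. The last assertion follows from \eqref{comm}.
\end{proof}

\end{document}
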